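\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem*{thmMP}{Theorem MP}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{lem}{Lemma \thesubsection}
\newtheorem*{prop}{Proposition \thesubsection}
\newtheorem*{cor}{Corollary \thesubsection}
\numberwithin{equation}{section}

\title[Toeplitz kernels beyond power laws]{Beurling--Malliavin theory for Toeplitz kernels beyond power laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ and $S$ be meromorphic inner functions. Makarov and Poltoratski found the value of $a$ at which the Toeplitz kernel with symbol $J\bar S^a$ becomes non-trivial, assuming $(\arg S)'\asymp|x|^\kappa$ with $\kappa\ge0$. In the Smirnov class we find this value for all $J$ and $S$, by a condition on families of intervals. In the Hardy spaces we find it, in terms of Green functions, whenever $S'$ grows at most polynomially; if any faster growth is allowed, a transition value need not exist. For $-1<\kappa<0$ the answer is a density formula. For $\kappa\ge0$ we extend the range $p<1/3$ in their main theorem to $p<1$ and show that the theorem fails at $p=1$.
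\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The radius of completeness}
Given a discrete set $\Lambda$, Beurling and Malliavin \cite{BM1,BM2} computed the supremum of those $a$ for which the exponentials $e^{i\lambda x}$, $\lambda\in\Lambda$, span $L^2(-a,a)$. For real $\Lambda$ it is $\pi$ times the supremum of the densities that $\Lambda$ can maintain on a family of disjoint intervals $l$ with
$$\sum\frac{|l|^2}{1+\dist(0,l)^2}=\infty .$$
When $\Lambda$ is the zero set of a Blaschke product $J$ in the upper halfplane $\C_+$, the exponentials are complete exactly when the Toeplitz operator with symbol $Je^{-2iax}$ is injective on $H^2(\C_+)$. Other inner functions in place of $e^{2ix}$ arise in completeness and spectral problems for Sturm--Liouville operators \cite{MIF}. This led Makarov and Poltoratski \cite{MP} to ask for the value of
\begin{equation}\label{problem}
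\inf\{a:\ \ker T_{J\bar S^a}\ne0\}
\end{equation}
when $J$ and $S$ are any two inner functions that are meromorphic in $\C$.

\subsection{Toeplitz kernels}
Throughout, $\gamma$ and $\sigma$ are smooth real functions on $\R$, and $U=e^{i\gamma}$, $S^a=e^{ia\sigma}$. We write $\jb x=(1+x^2)^{1/2}$ and $d\Pi=\jb x^{-2}dx$. Let $\NN^+$ be the Smirnov class in $\C_+$. As in \cite{MIF,MP}, put
$$N^+[U]=\{F\in\NN^+\cap L^1_{\rm loc}(\R):\ \bar U\bar F\in\NN^+\},\qquad N^p[U]=N^+[U]\cap L^p(\R)$$
for $0<p\le\infty$. Thus $N^2[U]=\ker T_U$. The standard facts about Hardy spaces that we use are in \cite{Ga}.

\subsection{The theorem of Makarov and Poltoratski}
Let $\kappa\ge0$. One calls $\gamma$ \emph{$(\kappa)$-almost decreasing} if $\gamma(\mp\infty)=\pm\infty$ and
\begin{equation}\label{ad}
\sum d^{\kappa-2}|l|^2<\infty .
\end{equation}
Here $l$ runs over the components of $\{x:\gamma(x)<\max_{[x,\infty)}\gamma\}$ with $d=\dist(0,l)\ge1$. The following is \cite[Theorem A]{MP}.

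\begin{thmMP}
Suppose that $\kappa\ge0$ and that, for some $c,C>0$ and all large $|x|$,
\begin{equation}\label{hyp}
\gamma'(x)\ge-C|x|^\kappa,\qquad \sigma'(x)\ge c|x|^\kappa .
\end{equation}
Let $\epsilon>0$. If $\gamma$ is $(\kappa)$-almost decreasing, then $N^p[U\bar S^\epsilon]\ne0$ for $p<1/3$. Otherwise $N^+[US^\epsilon]=0$.
\end{thmMP}

From it the authors obtain \eqref{problem} when $\sigma'\asymp|x|^\kappa$, $\kappa\ge0$. They show by an example that the theorem is false for $\kappa<0$, and in that range they treat only certain non-linear subsets of the kernels. A recent account is \cite[Lecture 12]{Po}. For locally doubling phases, Bergman \cite{Be} gave a sufficient condition for a set to be a zero set of a Toeplitz kernel, in terms of a uniform density.

We remove the power law, first in the Smirnov class and then in the Hardy spaces. For general $S$ the two problems have different answers.

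\subsection{The Smirnov class}
Fix $\theta\in C_c^\infty(-\frac12,\frac12)$ with $\theta\ge0$ and $\int\theta=1$. The \emph{mean slope} of $\gamma$ on an interval $l$ with center $x_l$ is
$$\gamma'_l=\frac1{|l|}\int\theta\Big(\frac{x-x_l}{|l|}\Big)\,d\gamma(x).$$
A finite family of intervals with distinct non-zero centers is \emph{sparse} if its Marcinkiewicz sums satisfy
$$\sum_{l:\ x_l\ne x}\frac{|l|^2}{(x-x_l)^2}\le1\qquad\text{for $x=0$ and for each center $x$.}$$
Put
$$\Sigma_R(\gamma)=\sup\sum_l\frac{|l|^2}{x_l^2}\,\gamma'_l ,$$
the supremum being over all sparse families, possibly empty, with $|x_l|\ge R$. We say that $\gamma$ \emph{decreases in the mean} if $\Sigma_R(\gamma)\to0$ as $R\to\infty$. The mean slope plays the part of the factor $d^\kappa$ in \eqref{ad}.

\begin{thmA}
(i) If $\gamma$ does not decrease in the mean, then $N^+[U]=0$.

(ii) Suppose that $\sigma'\ge0$ and $\gamma'\ge-K\sigma'$ for some constant $K\ge0$ and all large $|x|$. If $\gamma$ decreases in the mean, then $N^+[U\bar S^\epsilon]\ne0$ for every $\epsilon>0$.
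\end{thmA}

No growth or doubling condition is imposed on $\sigma$, and $\sigma'$ may vanish. Applying the theorem to the functions $\arg J-a\arg S$, we solve problem \eqref{problem} in the Smirnov class.

\begin{cor}
Let $J$ and $S$ be arbitrary meromorphic inner functions, and let $c^+\in[-\infty,\infty]$ be the infimum of those $a$ for which $\arg J-a\arg S$ decreases in the mean. Then $N^+[J\bar S^a]$ is trivial for $a<c^+$ and non-trivial for $a>c^+$.
\end{cor}

With $\sigma=0$ we also see that $N^+[J]\neq0$ if and only if $\arg J$ decreases in the mean.

\subsection{Hardy spaces}
Let $\OO$ be the family of sets $\Omega\subset\R$ that contain $0$ and are finite unions of bounded open intervals with disjoint closures. Let $G_\Omega$ be the Green function of $\C_+\cup\Omega\cup\C_-$ with pole at $0$, extended by zero. For example, $G_{(-1,1)}(x)=\log\big[(1+\sqrt{1-x^2})/|x|\big]$ on $(-1,1)$. We say that $\gamma$ is \emph{harmonically decreasing} if
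$$\sup_{\Omega\in\OO}\int G_\Omega\,d\gamma<\infty .$$
The next criterion has no gap $S^{\pm\epsilon}$.

\begin{thmB}
Suppose that
\begin{equation}\label{temp}
\gamma'(x)\ge-C\jb x^n\qquad\text{for some }C,n\ge0 .
\end{equation}

(i) $N^\infty[U]\ne0$ if and only if $\gamma$ is harmonically decreasing.

(ii) Let $T$ be the set of real $t$ for which $\gamma+2t\arctan x$ is harmonically decreasing, and let $0<p\le\infty$. If $T=\emptyset$, then $N^p[U]=0$. If $T=\R$, then $\dim N^p[U]=\infty$. In the remaining case $\gamma=-2\arg H$ for an outer function $H$ that is smooth and zero-free on $\R$, and $N^p[U]$ consists of the polynomial multiples of $H$ that lie in $L^p$.
\end{thmB}

Define
$$c(U,S)=\inf\{a:\ \gamma-a\sigma\text{ is harmonically decreasing}\}\in[-\infty,\infty].$$
Following \cite{MP}, call $S$ \emph{tempered} if $\sigma'$ is bounded by a polynomial.

\begin{cor}
Let $\gamma$ satisfy \eqref{temp}, let $\sigma$ be non-decreasing and unbounded, and let $S$ be tempered. Then for all $0<p\le\infty$,
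$$N^p[U\bar S^a]=0\quad(a<c(U,S)),\qquad \dim N^p[U\bar S^a]=\infty\quad(a>c(U,S)).$$
In particular, \eqref{problem} equals $c(J,S)$ for every $J$ and every tempered $S$ that is not a finite Blaschke product.
\end{cor}

The duality behind Theorem B(i) is well known. Koosis \cite{Ko} related multipliers to least superharmonic majorants, and Cole and Ransford \cite{CR} showed that harmonic measures can replace Jensen measures in such extremal problems. The closest results are those of Khabibullin and his coauthors, who used a larger class of test functions to describe the zero subsets of the Bernstein space \cite{KTK}, which is the case $U=Je^{-iax}$, and of other classes of exponential type \cite{BTK}. Theorem B reaches all polynomial rates of growth and all $p$. Polynomial growth turns out to be the exact limit.

\begin{thmC}
Let $M:[0,\infty)\to[1,\infty)$ be non-decreasing and not bounded by any polynomial. There is a meromorphic Blaschke product $S$ with $|S'(x)|\le CM(|x|)$ such that, for $k=0,1,2,\dots$,
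$$\ker T_{\bar S^a}\ne0\quad\big(k<a<k+\tfrac12\big),\qquad \ker T_{\bar S^a}=0\quad\big(k+\tfrac12<a<k+1\big).$$
\end{thmC}

So for non-tempered $S$ the infimum \eqref{problem} need not be a transition value. We do not compute it in $H^2$ for such $S$.

\subsection{Super-exponential case}
Under the original hypotheses of Theorem MP, the correct exponent is $1$.

\begin{thmD}
Let $\kappa\ge0$.

(i) If \eqref{hyp} holds and $\gamma$ is $(\kappa)$-almost decreasing, then $\dim N^p[U\bar S^\epsilon]=\infty$ for all $\epsilon>0$ and all $p<1$. If $S$ is tempered, this is true for all $p\le\infty$.

(ii) There are $\gamma$ and $\sigma$ satisfying \eqref{hyp} such that $\gamma$ is $(\kappa)$-almost decreasing and $N^1[U\bar S]=0$.
\end{thmD}

Part (i) is the only result of this paper whose proof uses Theorem MP.

\subsection{Sub-exponential case}
For $\kappa<0$ it is enough to test $\gamma$ on the dilates of one set $\Omega$ at a time. The critical value is then a supremum of weighted upper densities.

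\begin{thmE}
Let $-1<\kappa<0$, $\sigma'\asymp\jb x^\kappa$ and $\gamma'\ge-C\jb x^\kappa$. Then
\begin{equation}\label{dens}
c(U,S)=\sup_{\Omega\in\OO}\ \limsup_{r\to\infty}\ \frac{\int G_\Omega(x/r)\,d\gamma(x)}{\int G_\Omega(x/r)\,d\sigma(x)} .
\end{equation}
\end{thmE}

For example, put $\rho=\kappa+1$ and suppose in addition that $\sigma(x)\sim\pm|x|^\rho$ and $\gamma(x)/\sigma(x)\to A_\pm$ as $x\to\pm\infty$, where $A_+\ge A_-$. Then
\begin{equation}\label{cos}
c(U,S)=\frac{A_++A_-\cos\pi\rho}{1+\cos\pi\rho}\quad\big(\rho<\tfrac12\big),\qquad c(U,S)=A_+\quad\big(\rho\ge\tfrac12\big).
\end{equation}
Theorem E also shows that $N^+$ cannot be replaced by $N^p$ in Theorem A(ii): here $\sigma$ decreases in the mean, while $c(S,S)=1$.

\subsection{The structure of the proofs}
Lemmas, propositions and corollaries carry the numbers of their subsections.

\smallskip\noindent(1) \emph{Supersolutions}, Section 2. The kernels are described by the inequality $\tilde h'\ge\gamma'$. Division by real zeros moves us between different $p$.

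\smallskip\noindent(2) \emph{Sparse families}, Section 3. The test functions dual to this inequality are, up to a small relative error, averages of sparse sums of bumps. This gives Theorem A.

\smallskip\noindent(3) \emph{The obstacle problem}, Section 4. The extra constraint $h\ge0$ leads to Green functions and to Theorem B.

\smallskip\noindent(4) \emph{Power laws}, Section 5. We prove Theorem D(i), and obtain Theorem E by averaging solutions of the obstacle problem over many scales.

\smallskip\noindent(5) \emph{Examples}, Section 6. These prove Theorems C and D(ii).

\section{Supersolutions}

\subsection{The derivative of the Hilbert transform}
For real $h\in L^1_\Pi$ let $\tilde h$ be the conjugate function, so that $e^{h+i\tilde h}$ is outer. For $\phi\in C_c^\infty(\R)$ put
$$D\phi(x)=\tilde\phi'(x)=\frac1\pi\,{\rm v.p.}\!\int\frac{\phi(x)-\phi(t)}{(x-t)^2}\,dt ,$$
and note that
\begin{equation}\label{tail}
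\jb x^2D\phi(x)\to-\frac1\pi\int\phi\qquad(x\to\pm\infty).
\end{equation}
A real measure $m$ is \emph{Poisson finite} if $\int\jb x^{-2}d|m|<\infty$. For such $m$ let $Dm$ be the distribution $\phi\mapsto\int D\phi\,dm$, and let $Pm$ be the Poisson integral of $m$ in both halfplanes. Regarding distributions on $\R$ as distributions in $\C$, we have
$$\Delta Pm=-2Dm,\qquad D\log|x-t|=-\pi\delta_t,\qquad D\log|x-\lambda|=-\frac{\Im\lambda}{|x-\lambda|^2}\quad(\lambda\in\C_+).$$
If $h\in L^1_\Pi$ and $Dh=0$, then $h$ is constant. Indeed, $Ph$ is harmonic in $\C$, and the mean of $|Ph|$ over the disc $|z|<r$ is $o(r)$.

We call $h\in L^1_\Pi$ a \emph{supersolution} for $\gamma$ if
$$\mu_h:=Dh-d\gamma\ge0 .$$
It is \emph{moderate} if $h\ge-C\log\jb x-C$ for some $C$.

\begin{lem}
Let $m$ be Poisson finite and $\mu=Dm-d\gamma\ge0$. Then $m=h\,dx$ for a supersolution $h$. On each bounded open interval $I$ the function $h(x)+\frac1\pi\int_I\log|x-t|\,d\mu(t)$ is smooth. Moreover $\tilde h=\gamma+\alpha$ a.e., where $\alpha$ is non-decreasing and $d\alpha=\mu$.
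\end{lem}

\begin{proof}
Take $\gamma_0\in C_c^\infty$ equal to $\gamma$ on $I$ and put $k=-\tilde\gamma_0$, so that $Dk=\gamma'$ on $I$. Subtract from $m$ the functions $k$ and $-\frac1\pi\int_I\log|x-t|\,d\mu(t)$. The remainder $m_1$ has $Dm_1=0$ on $I$. By Weyl's lemma $Pm_1$ is harmonic across $I$. Being even in $\Im z$, it has a harmonic conjugate that is constant on $I$. All the assertions follow.
\end{proof}

We always use the representative of $h$ given by this lemma.

\subsection{Supersolutions and kernels}
The next lemma is a version of the basic criterion of \cite[Section 2]{MIF}. The rounding in (b) is also familiar from \cite{HM}.

\begin{lem}
(a) If $0\ne F\in N^+[U]$, then $-2\log|F|$ is a supersolution. The function $F$ is smooth on $\R$, its real zeros have finite order, and $F/(z-\lambda)\in N^+[U]$ for each real zero $\lambda$.

(b) If $h$ is a supersolution, there is $0\neq F\in N^+[U]$ such that $|F|e^{h/2}\in L^q_\Pi$ for all $q<1$. If $\mu_h(\R)=\infty$, then $F$ has infinitely many real zeros.
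\end{lem}

\begin{proof}
(a) Let $I$ and $k$ be as in the last proof. A constant multiple $H$ of $e^{-(k+i\tilde k)/2}$ satisfies $U=\bar H/H$ on $I$. Put $F_*=\bar U\bar F\in\NN^+$. Define $f=F/H$ in $\C_+$ and $f(z)=\overline{(F_*/H)(\bar z)}$ in $\C_-$. These two Smirnov functions have the same integrable boundary values on $I$, so $f$ is analytic across $I$. This proves the statements about $F$. Further, $P\log|f|\ge\log|f|$ in both halfplanes, with equality on $I$. Hence $P\log|f|$ is subharmonic across $I$, that is, $D(-2\log|F|-k)\ge0$ on $I$.

(b) Write $\tilde h=\gamma+\alpha$ and put
$$\nu=\lfloor\alpha/2\pi\rfloor,\qquad \beta=2\pi\nu-\alpha+\pi,\qquad h_1=h-\tilde\beta .$$
Then $|\beta|\le\pi$ and $Dh_1=d\gamma+2\pi\,d\nu$. By Lemma 2.1, $F=e^{-(h_1+i\tilde h_1)/2}$ is locally bounded and vanishes at the jumps of $\nu$. After multiplication by a unimodular constant it satisfies $UF=\bar F$. Finally, $|F|e^{h/2}=e^{\tilde\beta/2}$ belongs to $L^q_\Pi$ because $\|q\beta/2\|_\infty<\pi/2$.
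\end{proof}

\subsection{A pointwise estimate}

\begin{lem}
Let $\gamma$ satisfy \eqref{temp}. If $h$ is a supersolution and $e^{-qh}\in L^1_\Pi$ for some $q>0$, then
$$qh(x)\ge-(n+2)\log\jb x-O(1).$$
In particular, all elements of $N^p[U]$, $p>0$, grow at most polynomially on $\R$.
\end{lem}

\begin{proof}
Fix $x$ and take $A=C_1\jb x^n\ge1$ with $\gamma'\ge-A$ on $(x-2,x+2)$. Then $A|\Im z|-Ph(z)$ is subharmonic for $|z-x|<2$. For $|z-x|\le1$, Jensen's inequality gives
$$-qPh(z)\le\log P[e^{-qh}](z)\le\log\frac{C\jb x^2}{|\Im z|}.$$
Now use the sub-mean value inequality on the circle $|z-x|=1/A$.
\end{proof}

\subsection{Supersolutions of infinite mass}

\begin{prop}
Suppose that $\gamma$ has a moderate supersolution $h$ with $\mu_h(\R)=\infty$. Then $\dim N^p[U]=\infty$ for $p<1$. If \eqref{temp} holds, this is true for all $p\le\infty$, and for every $t$ there is a non-zero element of $N^+[U]$ that is $O(|x|^{-t})$.
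\end{prop}

\begin{proof}
Take $F$ from Lemma 2.2(b), with distinct real zeros $x_1,x_2,\dots$. The functions $F_j=F/\prod_{i\le j}(z-x_i)$ lie in $N^+[U]$ and are linearly independent. Given $p<1$, they lie in $L^p$ for large $j$, since $h$ is moderate. Under \eqref{temp}, Lemma 2.3 then shows that $F$ grows at most polynomially. So $F_j=O(|x|^{-t})$ for large $j$.
\end{proof}

\section{Toeplitz kernels in the Smirnov class}

In this section we prove Theorem A. The constants $C$ depend only on $\theta$.

\subsection{Triviality}
Suppose $N^+[U]\ne0$, so that $\gamma$ has a supersolution $h$. Given a sparse family with $|x_l|\ge R$, put
$$\phi(x)=\sum_l\frac{|l|}{x_l^2}\,\theta\Big(\frac{x-x_l}{|l|}\Big).$$
By \eqref{tail},
$$|D\phi(x)|\le C\sum_l\frac{m_l(x)}{x_l^2},\qquad m_l(x):=\frac{|l|^2}{|l|^2+(x-x_l)^2}.$$
If $x_*$ is a center nearest to $x$, then $|x_*-x_l|\le2|x-x_l|$ for all $l$. Hence $\sum m_l(x)\le5$, and the terms with $|x_l|\ge|x|/2$ contribute at most $C/(R^2+x^2)$. Other terms occur only if $|x|>2R$, and they contribute at most $Cx^{-2}\sum|l|^2/x_l^2\le Cx^{-2}$. Therefore
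$$\sum_l\frac{|l|^2}{x_l^2}\gamma_l'=\int\phi\,d\gamma\le\int h\,D\phi\le C\int\frac{|h(x)|\,dx}{R^2+x^2}.$$
The last integral tends to $0$ as $R\to\infty$. This proves (i).

\subsection{Non-triviality}
Assume the hypotheses of (ii). Choose numbers $R_k\ge1$, $k\ge1$, with
$$R_{k+1}\ge4R_k,\qquad\Sigma_{R_k}(\gamma)\le4^{-k},$$
such that $\sigma'\ge0$ and $\gamma'\ge-K\sigma'$ for $|x|\ge R_1$. Let $w=1$ on $[-R_1,R_1]$ and
$$w(x)=2^{k-1}\min\{2,\,|x/R_k|^{1/2}\}\quad\text{on}\quad A_k=\{R_k\le|x|\le R_{k+1}\}.$$
This weight is continuous and even, and it tends to infinity. Also $2^{k-1}\le w\le2^k$ on $A_k$, and
\begin{equation}\label{slow}
w(t)\le w(x)\max\{1,|t/x|^{1/2}\}.
\end{equation}
Let $\TT$ be the set of non-negative $\phi\in C_c^\infty(\R)$ with $\jb x^2|D\phi|\le w$.

\begin{prop}
For each $\epsilon>0$,
$$B:=\sup_{\phi\in\TT}\int\phi\,d(\gamma-\epsilon\sigma)<\infty .$$
\end{prop}

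The proof occupies the next three subsections. Let us first deduce (ii). By \eqref{tail}, the functions $f_\phi=\jb x^2D\phi/w$ belong to $C_0(\R)$. On this space consider the sublinear functional
$$Q(f)=\inf_{0\le\phi\in C_c^\infty}\Big\{B\|f+f_\phi\|_\infty-\int\phi\,d(\gamma-\epsilon\sigma)\Big\}.$$
The proposition gives $|Q(f)|\le B\|f\|_\infty$. By the Hahn--Banach theorem there is a finite real measure $m$ with $\int f\,dm\le Q(f)$ for all $f$. Taking $f=-f_\phi$, we get
$$\int f_\phi\,dm\ge\int\phi\,d(\gamma-\epsilon\sigma)\qquad(\phi\ge0).$$
By Lemma 2.1, the Poisson finite measure $\jb x^2w^{-1}m$ is a supersolution for $\gamma-\epsilon\sigma$. Lemma 2.2(b) gives $N^+[U\bar S^\epsilon]\ne0$.

\subsection{Regularity of the test functions}
Let $\phi\in\TT$, let $\eta>0$ be small, and put
$$r(x)=\eta^2x^2\phi(x)/w(x).$$
Because $\phi$ is non-negative, it is nearly constant at the scale $r$.

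\begin{lem}
The following hold with absolute constants.

(a) $r(x)\le C\eta^2|x|$, and $\int_{-y}^y\phi\le Cw(y)$ for $y>0$.

(b) If $|t-x|\le r(x)$, then $\phi(t)=(1+O(\eta))\phi(x)$ and $r(t)=(1+O(\eta))r(x)$.

(c) If $r(x)>0$, then $P\phi(x+ir(x))\le C\phi(x)$.
\end{lem}

\begin{proof}
Let $\Phi(z)=\frac1{\pi i}\int\frac{\phi(t)}{t-z}\,dt$, so that $\Re\Phi=P\phi$ in $\C_+$. The function $z^2\Phi'(z)$ is bounded in $\C_+$, and its imaginary part on $\R$ is $x^2D\phi$. By \eqref{slow},
$$|\Im\,z^2\Phi'(z)|\le Pw(z)\le Cw(|z|).$$
So the non-negative harmonic function $v(\zeta)=P\phi(-1/\zeta)$, $\zeta\in\C_+$, satisfies
$$v(0)=0,\qquad|\partial_sv(\xi+is)|\le Cw(1/|\xi+is|).$$
Integrating in $s$ and using \eqref{slow} again, we obtain
\begin{equation}\label{vert}
v(is)\le Cs\,w(1/s),\qquad |v(-1/x+is)-\phi(x)|\le Cs\,w(x).
\end{equation}

The first inequality says that $P\phi(iy)\le Cw(y)/y$, which bounds $\int_{-y}^y\phi$. Both inequalities with $s=1/|x|$, together with Harnack's inequality, give $\phi(x)\le Cw(x)/|x|$. This proves (a).

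In (b) we may assume $r(x)>0$. By (a) and \eqref{slow}, the ratios $t/x$ and $w(t)/w(x)$ are $1+O(\eta^2)$. Take $s=\eta\phi(x)/w(x)$. Then $|1/t-1/x|\le2\eta s$, so by Harnack's inequality
$$v(-1/t+is)=(1+O(\eta))\,v(-1/x+is).$$
By \eqref{vert}, these two values differ from $\phi(t)$ and $\phi(x)$, respectively, by $O(\eta\phi(x))$. This proves (b).

For (c) take $s=r(x)/x^2$. Then $-1/(x+ir(x))=-1/x+is(1+O(\eta^2))$. Apply Harnack's inequality and \eqref{vert}.
\end{proof}

\subsection{Averages of bumps}
When $r(t)>0$, let $l(t)$ be the interval with center $t$ and length $r(t)$. Define
$$\phi^*(x)=\int_{|t|\ge R_1,\ r(t)>0}\frac{\phi(t)}{r(t)}\,\theta\Big(\frac{x-t}{r(t)}\Big)\,dt .$$
Let $|x|\ge2R_1$. By Lemma 3.3(b) applied at $t$, the integrand vanishes unless $r(x)>0$ and $|t-x|\le r(x)$. For such $t$ we have $|t|\ge R_1$, and by the same lemma applied at $x$ the integrand equals
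$$\frac{\phi(x)}{r(x)}\Big[\theta\Big(\frac{x-t}{r(x)}\Big)+O(\eta)\Big].$$
Thus $\phi^*(x)=(1+O(\eta))\phi(x)$. For a suitable constant $\tau=1+O(\eta)\le2$ we get
$$0\le\tau\phi^*-\phi\le C\eta\phi\qquad(|x|\ge2R_1).$$
Fix $\eta$ so small that $CK\eta\le\epsilon$. Then $(\phi-\tau\phi^*)\gamma'\le\epsilon\phi\sigma'$ for $|x|\ge2R_1$. The integrals of $\phi$ and $\phi^*$ over $[-2R_1,2R_1]$ are at most $\int_{-4R_1}^{4R_1}\phi\le Cw(4R_1)$. Hence, uniformly in $\phi\in\TT$,
$$\int\phi\,d(\gamma-\epsilon\sigma)\le\tau\int\phi^*d\gamma+O(1).$$
Let $E_k=\{t\in A_k:\ r(t)>0,\ \gamma'_{l(t)}>0\}$. By Fubini's theorem,
$$\int\phi^*d\gamma\le\sum_k\int_{E_k}\phi(t)\,\gamma'_{l(t)}\,dt\le\eta^{-2}\sum_k2^k\int_{E_k}\frac{r(t)}{t^2}\,\gamma'_{l(t)}\,dt .$$
Since $\Sigma_{R_k}(\gamma)\le4^{-k}$, Proposition 3.2 follows from the estimate
\begin{equation}\label{sel}
\int_{E_k}\frac{r(t)}{t^2}\,\gamma'_{l(t)}\,dt\le C\,\Sigma_{R_k}(\gamma).
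\end{equation}

\subsection{Random choice of a sparse family}
We prove \eqref{sel}. First, for $x\in E_k$,
\begin{equation}\label{marc}
\int_{A_k}\frac{r(t)}{t^2}\,dt\le C,\qquad\int_{A_k\cap\{|t-x|>r(x)\}}\frac{r(t)}{(t-x)^2}\,dt\le C .
\end{equation}
The first bound follows from Lemma 3.3(a) with $y=R_{k+1}$. It also controls the part $|t|>2|x|$ of the second integral. On the remaining part $r(t)\le8r(x)\phi(t)/\phi(x)$. That part is therefore at most $16\pi P\phi(x+ir(x))/\phi(x)$, which is bounded by Lemma 3.3(c).

Let $E\subset E_k$ be compact, and let $X$ be a Poisson point process on $E$ with the finite intensity $q\,dt/r(t)$. For $x\in E$ put
$$Y(x)=\sum_{t\in X\setminus\{x\}}\Big[\min\Big\{1,\frac{r(t)^2}{(t-x)^2}\Big\}+\frac{r(t)^2}{t^2}\Big].$$
By \eqref{marc}, and because $r(t)\ge r(x)/2$ for $|t-x|\le r(x)$, we have $\mathbb E\,Y(x)\le Cq$ for each fixed $x$. Choose the constant $q$ so that $Cq=1/4$. Then $Y(x)\le1/2$ with probability at least $1/2$.

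Keep only the points $x\in X$ with $Y(x)\le1/2$. Since $r(x)^2/x^2\le1/2$, the corresponding intervals $l(x)$ form a sparse family. Mecke's formula \cite[Chapter 4]{LP} states that $\mathbb E\sum_{x\in X}\Psi(x,X\setminus\{x\})$, for $\Psi\ge0$, is the integral of $\mathbb E\,\Psi(x,X)$ against the intensity. Hence
$$\Sigma_{R_k}(\gamma)\ge\mathbb E\sum_{x\in X,\ Y(x)\le1/2}\frac{r(x)^2}{x^2}\,\gamma'_{l(x)}\ge\frac q2\int_E\frac{r(x)}{x^2}\,\gamma'_{l(x)}\,dx .$$
Exhausting $E_k$ by compact sets gives \eqref{sel}. Theorem A is proved.

\section{Toeplitz kernels in Hardy spaces}

\subsection{The obstacle problem}
The two-sided bound in the next lemma is an inequality of Lewy--Stampacchia type \cite{LS}. We write $f_\pm=\max\{\pm f,0\}$.

\begin{lem}
Let $I=(-R,R)$. There is a function $\alpha_R$ on $I$, $0\le\alpha_R\le(\gamma')_-$, with the following properties. The continuous function $h_R$ that vanishes off $I$ and satisfies $Dh_R=\gamma'+\alpha_R$ on $I$ is non-negative, and
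$$\pi h_R(0)\le\sup_{\Omega\in\OO,\ \Omega\subset I}\Big(\int G_\Omega\,d\gamma\Big)_+ .$$
\end{lem}

\begin{proof}
Complete $C_c^\infty(I)$ in the Dirichlet norm $\|h\|^2=\int h\,Dh$. The resulting Hilbert space is embedded in $L^2(I)$, and the map $h\mapsto h_+$ acts on it without increasing the norm. The functional
$$\tfrac12\|h\|^2-\int h\,(\gamma')_+\,dx+\int h_+(\gamma')_-\,dx$$
is continuous, coercive and strictly convex, so it has a unique minimizer $h$. Replacing $h$ by $h_+$ does not increase the functional, so $h\ge0$. Variations by $\pm\phi$ with $\phi\ge0$ give $\gamma'\le Dh\le(\gamma')_+$ on $I$. Thus $Ph$ is the Green potential in $\C_+\cup I\cup\C_-$ of a bounded density on $I$, and $h$ is continuous on $\R$. Variations supported in the open set $\{h>0\}$ show that $Dh=\gamma'$ there.

If $0<\delta<h(0)$, choose $\Omega\in\OO$ with $\{h\ge\delta\}\subset\Omega\subset\{h>0\}$. In $\C_+\cup\Omega\cup\C_-$, the function $Ph$ is the Green potential of $\frac1\pi\,d\gamma|_\Omega$ plus a bounded harmonic function with boundary values at most $\delta$. Hence $h(0)\le\frac1\pi\int G_\Omega\,d\gamma+\delta$. Let $\delta\to0$.
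\end{proof}

\subsection{Proof of Theorem B(i)}
Suppose $N^\infty[U]\ne0$. By Lemma 2.2(a) this kernel contains a function $F$ with $|F|\le1$ and $F(0)\ne0$. The supersolution $h=-2\log|F|$ is non-negative and continuous at $0$. We have $DG_\Omega=\pi(\delta_0-\omega)$, where $\omega$ is the harmonic measure of $\C_+\cup\Omega\cup\C_-$ at $0$. So for a mollifier $\psi\ge0$,
$$\int(G_\Omega*\psi)\,d\gamma\le\int h\,D(G_\Omega*\psi)\le\pi\int h\psi .$$
In the limit, $\int G_\Omega\,d\gamma\le\pi h(0)$ for all $\Omega\in\OO$.

Conversely, let $\gamma$ be harmonically decreasing. By Lemma 4.1 the numbers $h_R(0)$ are bounded. If $A=\max_{[-2,2]}|\gamma'|$ and $R\ge2$, then $Ph_R-A|\Im z|$ is superharmonic for $|z|<2$. The mean value inequality and Harnack's inequality now show that $\int h_R\,d\Pi=\pi Ph_R(i)$ is bounded. Let $m$ be a weak-$*$ limit point of $h_R\,d\Pi$ on $\R\cup\{\infty\}$ as $R\to\infty$. By \eqref{tail}, for $\phi\ge0$,
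$$\int\phi\,d\gamma\le\int_\R\jb x^2D\phi\,dm-\frac{m\{\infty\}}\pi\int\phi\le\int_\R\jb x^2D\phi\,dm .$$
Lemma 2.1 gives a supersolution $h\ge0$. Put $\mu=\mu_h$. If $\mu(\R)=\infty$, Proposition 2.4 finishes the proof.

Suppose that $\mu$ is finite, and define
$$L_\mu(x)=\frac1\pi\int\log\frac{|x-t|}{\jb t}\,d\mu(t).$$
Then $L_\mu\in L^1_\Pi$, $DL_\mu=-\mu$, and $\pi L_\mu\le\mu(\R)\log\jb x$. The function
\begin{equation}\label{h0}
h_0=h+L_{\mu}
\end{equation}
satisfies $Dh_0=d\gamma$. By Lemma 2.1 it is smooth, and there is an outer function $H$ with $|H|=e^{-h_0/2}$ and $\gamma=-2\arg H$. Clearly $H\in N^+[U]$, so it remains to bound $h_0$ from below.

This is trivial if $\mu=0$. Otherwise take $\delta>0$ with $2(n+2)\delta\le\mu(\R)-\delta$. Split $\mu=\mu_1+\mu_2$ into positive parts, with $\mu_1$ compactly supported and $\mu_2(\R)\le\delta$. For $q=\pi/(2\delta)$, Jensen's inequality gives
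$$e^{-qL_{\mu_2}(x)}\le1+\frac1\delta\int\Big(\frac{\jb t}{|x-t|}\Big)^{1/2}d\mu_2(t),$$
and the right side belongs to $L^1_\Pi$. Lemma 2.3, applied to the supersolution $h+L_{\mu_2}$, yields
$$\pi(h+L_{\mu_2})\ge-2(n+2)\delta\log\jb x-O(1).$$
Since $\pi L_{\mu_1}=\mu_1(\R)\log|x|+O(1)$ at infinity, $h_0$ is bounded below.

\subsection{Proof of Theorem B(ii) and its corollary}
Multiplication by $(z+i)^t$ maps $N^+[U]$ onto $N^+[Ue^{2it\arctan x}]$. So, by (i), $t\in T$ if and only if $N^+[U]$ has a non-zero element that is $O(|x|^{-t})$. If $T=\emptyset$, Lemma 2.3 gives $N^p[U]=0$. If $T=\R$, then $\dim N^p[U]=\infty$, because $N^+[U]$ is invariant under multiplication by $z$.

In the remaining case moderate supersolutions exist, and by Proposition 2.4 each of them has finite $\mu_h$. Formula \eqref{h0} again defines $h_0$ and $H$. Up to a constant, $h_0$ does not depend on $h$, since $Dh_0=d\gamma$. Let $0\ne F\in N^p[U]$. By Lemma 2.3, $h=-2\log|F|$ is moderate. Hence $|F/H|=Ce^{L_{\mu_h}/2}$ grows at most polynomially on $\R$. As in Lemma 2.2(a), $F/H$ is entire and belongs to the Smirnov class in both halfplanes. By Smirnov's maximum principle and Liouville's theorem it is a polynomial. Conversely, all polynomial multiples of $H$ lie in $N^+[U]$. This proves (ii).

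For Corollary 1.5, note that each $\gamma-a\sigma$ satisfies \eqref{temp}. If $N^p[U\bar S^a]\ne0$ for some $p$, then $\gamma-a\sigma$ has a moderate supersolution. For $a'>a$ the same function is a supersolution of infinite mass for $\gamma-a'\sigma$. By Proposition 2.4, $\dim N^q[U\bar S^{a'}]=\infty$ for all $q\le\infty$. So there is a transition value common to all $p$, and Theorem B(i) identifies it with $c(U,S)$.

\section{Power laws}

\subsection{Proof of Theorem D(i)}
Let $\sigma_0'=\jb x^\kappa$, and choose $\delta>0$ so that $\epsilon\sigma'\ge2\delta\sigma_0'$ for large $|x|$. Theorem MP gives $N^{1/4}[Ue^{-i\delta\sigma_0}]\ne0$. By Lemmas 2.2 and 2.3, $\gamma-\delta\sigma_0$ has a moderate supersolution $h$. Now
$$D(h-A\log\jb x)-d(\gamma-\epsilon\sigma)\ge\big(\epsilon\sigma'-\delta\sigma_0'+A\jb x^{-2}\big)\,dx .$$
For large $A$ the right side is a positive measure of infinite mass. Apply Proposition 2.4 to $\gamma-\epsilon\sigma$, which satisfies \eqref{temp} if $S$ is tempered.

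\subsection{The density formula}
In the rest of this section $-1<\kappa<0$ and $\rho=\kappa+1$. We have $G_\Omega(x/r)=G_{r\Omega}(x)$, and for fixed $\Omega$ the denominator in \eqref{dens} is comparable to $r^\rho$. So the right side of \eqref{dens} is at most $c(U,S)$. The reverse inequality rests on the following statement.

\begin{prop}
Suppose that $f=\gamma'$ satisfies $f\ge-C\jb x^\kappa$ and
\begin{equation}\label{H}
\limsup_{r\to\infty}\ r^{-\rho}\int G_\Omega(x/r)f(x)\,dx\le0\qquad\text{for each }\Omega\in\OO .
\end{equation}
Then for every $\epsilon>0$ there is a supersolution $h\ge-2\epsilon|x|^\rho-O(1)$ for $\gamma$.
\end{prop}

Indeed, if $a$ exceeds the right side of \eqref{dens}, the proposition applies to $\gamma-a\sigma$. The function $u=\Re(1-ix)^\rho$ satisfies $u\asymp\jb x^\rho$ and $|Du|\le\jb x^\kappa$. Adding $C_1\epsilon u$ and a constant to $h$, we get a non-negative supersolution of infinite mass for $\gamma-(a+C_2\epsilon)\sigma$. Here $C_1$ and $C_2$ do not depend on $\epsilon$. Proposition 2.4 and Theorem B(i) give $c(U,S)\le a+C_2\epsilon$, and Theorem E follows.

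\subsection{Smoothing}
We begin the proof of the proposition. Changing $f$ on a compact set alters the integrals in \eqref{H} by $O(\log r)$ and the supersolutions by $O(1+\log\jb x)$. So we may assume that $f=0$ near the origin. Condition \eqref{H} for $\Omega=(-1,1)$ and the lower bound on $f$ give
\begin{equation}\label{var}
\int_{-r}^r|f|\le Cr^\rho\qquad(r>0).
\end{equation}
For any $f$ satisfying \eqref{var} put
$$V_f(z)=\frac1\pi\int\log|1-z/t|\,f(t)\,dt .$$
Then $V_f\in L^1_\Pi$ and $DV_f=-f$. It suffices to find a function $\alpha$ with
\begin{equation}\label{goal}
0\le\alpha\le C|x|^\kappa,\qquad V_f+V_\alpha\le2\epsilon|x|^\rho+O(1)\quad\text{on }\R,
\end{equation}
for then $h=-V_f-V_\alpha$ is the required supersolution.

Let $p_\eta(s)=\pi^{-1}|s-e^{i\eta}|^{-2}\sin\eta$ be the Poisson kernel of the point $e^{i\eta}$, and put
$$g(x)=\frac1\pi\int\frac{|t|\sin\eta}{|t-e^{i\eta}x|^2}\,f(t)\,dt .$$
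For $x\ne0$ this equals $\int|s|f(sx)\,p_\eta(s)\,ds$. The function $g$ is smooth, and by \eqref{var}
\begin{equation}\label{reg}
|g(x)|+|xg'(x)|\le C_\eta|x|^\kappa .
\end{equation}
Moreover,
$$r^{-\rho}\int G_\Omega(x/r)g(x)\,dx=\int\Big[r^{-\rho}\int G_\Omega\Big(\frac t{sr}\Big)f(t)\,dt\Big]p_\eta(s)\,ds .$$
The bracket is $O(|s|^\rho)$ uniformly in $r$. So Fatou's lemma, with \eqref{H} for $\pm\Omega$, shows that $g$ also satisfies \eqref{H}.

Next, $V_g(x)=V_f(e^{i\eta}x)$. Hence
$$V_f(x)-V_g(x)=\frac1\pi\int k_\eta(x/t)f(t)\,dt,\qquad k_\eta(y)=-\frac12\log\Big(1+\frac{4y\sin^2(\eta/2)}{(1-y)^2}\Big).$$
For $y>0$ we have $k_\eta\le0$, and we use $f\ge-C|t|^\kappa$. For $y<0$ we have $0\le k_\eta\le C\eta^2\min\{1,|y|\}$, and we use \eqref{var}. This gives
$$V_f(x)-V_g(x)\le C|x|^\rho\Big(\int_0^\infty|k_\eta(1/s)|\,s^\kappa ds+\eta^2\Big).$$
By dominated convergence we can fix $\eta$ so small that $V_f\le V_g+\epsilon|x|^\rho$. From now on the constants may depend on this $\eta$.

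\subsection{Averaging over scales}
We first pass to limits of dilates, as in Azarin's theory of limit sets \cite{Az}. By \eqref{reg} and the Arzel\`a--Ascoli theorem, the functions $R^{-\kappa}g(Rx)$ form a precompact set in $L^1(G_{(-1,1)}\,dx)$. If $\Omega\subset(-1,1)$, then $0\le G_\Omega\le G_{(-1,1)}$. By \eqref{H}, each limit point $g_\infty$ as $R\to\infty$ satisfies $\int G_\Omega\,g_\infty\le0$ for all such $\Omega$. It follows that \eqref{H} holds for $g$ uniformly over these $\Omega$.

Apply Lemma 4.1 to a primitive of $g$, and extend $\alpha_R$ by zero. Then
$$h_R(0)=o(R^\rho),\qquad0\le\alpha_R\le C|x|^\kappa .$$
The function $Ph_R+V_g+V_{\alpha_R}$ is harmonic for $|z|<R$ and equals $h_R(0)$ at the origin. Each of its three terms is a potential of a density that is $O(|x|^\kappa)$, so by scaling it is $O(R^\rho)$ in this disc. Since $h_R\ge0$, the gradient estimate gives
\begin{equation}\label{one}
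V_g(x)+V_{\alpha_R}(x)\le h_R(0)+C|x|R^\kappa\qquad(|x|\le R/2).
\end{equation}

Fix a large integer $L$. Let $\beta_k$ be the restriction of $\alpha_{2^k}$ to $\{2^{k-L}<|t|<2^k\}$, and put
$$\alpha=\frac1L\sum_{k\ge0}\beta_k .$$
Each point lies in at most $L$ of these sets, so $0\le\alpha\le C|x|^\kappa$. Let $2^j\le|x|<2^{j+1}$, $j\ge0$. We distinguish three ranges of $k$.

If $j+2\le k\le j+L-1$, then $|1-x/t|\ge1$ for $|t|\le2^{k-L}$. Hence $V_{\beta_k}(x)\le V_{\alpha_{2^k}}(x)$, and \eqref{one} gives
$$V_g(x)+V_{\beta_k}(x)\le h_{2^k}(0)+C|x|2^{k\kappa}.$$
In the other two ranges we use $\log|1-x/t|\le\log(1+|x/t|)$:
$$V_{\beta_k}(x)\le C2^{k\rho}(j+2-k)\quad(k\le j+1),\qquad V_{\beta_k}(x)\le C|x|2^{(k-L)\kappa}\quad(k\ge j+L).$$
The first range contains $L-2$ indices. Summing, and using $\kappa<0<\rho$ and $|V_g|\le C|x|^\rho$, we obtain
$$L\,(V_g+V_\alpha)(x)\le C|x|^\rho+\sum_{k=j+2}^{j+L-1}h_{2^k}(0),$$
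with $C$ independent of $L$. For fixed $L$ the last sum is $o(|x|^\rho)$. If $L>C/\epsilon$, it follows that $V_g+V_\alpha\le\epsilon|x|^\rho+O(1)$. This gives \eqref{goal} and proves Proposition 5.2.

\subsection{Proof of \eqref{cos}}
Put $I_\pm=\int_{\R_\pm}G_\Omega|x|^\kappa dx$. The quotient in \eqref{dens} tends to $(A_+I_++A_-I_-)/(I_++I_-)$, so we need the infimum of $I_-/I_+$. We have
$$D(x_+^\rho)=\frac{\rho\,|x|^\kappa}{\sin\pi\rho}\big(\cos\pi\rho\cdot1_{\R_+}-1_{\R_-}\big).$$
Pairing with $G_\Omega$, and writing $\omega$ for the harmonic measure as before, we get
$$I_--I_+\cos\pi\rho=\frac{\pi\sin\pi\rho}\rho\int x_+^\rho\,d\omega\ge0 .$$
Now take $\Omega=(-1,R)$ and let $R\to\infty$. The right side is $O(R^{\rho-1/2})$, and $I_+$ increases. So the infimum is $\cos\pi\rho$ when $\rho<1/2$. The functions $G_\Omega$ increase to the Green function of $\C\setminus(-\infty,-1]$, which is comparable to $x^{-1/2}$ at $+\infty$. So for $\rho\ge1/2$, $I_-$ stays bounded while $I_+\to\infty$, and the infimum is $0$.

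\section{Two examples}

\subsection{Proof of Theorem C}
Choose $x_1\ge4$ and $x_{n+1}\ge x_n^2$ so that $M(x_n-1)\ge x_n^{n^2}$ for all $n$. Put
$$y_n=x_n^{-n^2},\qquad\lambda_n=x_n+iy_n,\qquad E(z)=\prod(1-z/\bar\lambda_n).$$
The function $E$ is outer, and $S=\bar E/E$ on $\R$ is the Blaschke product with zeros $\lambda_n$. We have $|S'(x)|=\sum2y_n|x-\lambda_n|^{-2}\le CM(|x|)$.

For every $m$ there is $c_m>0$ with $|E(x)|\ge c_m\jb x^m\min\{1,\dist(x,\{x_n\})\}$. So for $0<a<1/2$ the function $E^{-a}$ is in $H^2$. It belongs to $N^2[\bar S^a]$, and hence to $N^2[\bar S^{a+k}]$ for all integers $k\ge0$.

Now let $k+\frac12<a<k+1$, and suppose that $0\ne F\in N^2[\bar S^a]$. As in Lemma 2.2(a), $f=FE^a$ is entire, and
$$|f(x+iy)|\le C|y|^{-1/2}|E(x+i|y|)|^a .$$
Put $Z(r)=\sum\log^+(r/x_n)$, so that $\log|E(z)|\le Z(|z|)+C$. Then $f$ has order zero. If $\nu(r)$ counts its zeros in $|z|\le r$, Jensen's formula gives
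\begin{equation}\label{jen}
\int_1^r\frac{\nu(t)}t\,dt\le aZ(r)+C .
\end{equation}
Using this with $r^2$ in place of $r$, we get $\nu(r)\le C(1+\#\{n:x_n\le r\})$. In particular $\nu(2^jx_n)\le C(n+j)$ for $j\ge0$.

Suppose that $f$ has at most $k$ zeros in the disc $|z-x_n|<1$, and let $Q$ be the monic polynomial with these zeros. Estimate the factors of the canonical product of $f$ separately for the zeros inside and outside $|z|\le4x_n$. For $|x-x_n|\le y_n$ this gives $|f(x)|\ge x_n^{-Cn}|Q(x)|$. On the same interval $|E(x)|\le Cy_nx_n^n$, and the integral of $|Q|^2$ over it is at least $c\,y_n^{2k+1}$. Hence
$$\|F\|_2^2\ge c\,y_n^{2k+1-2a}\,x_n^{-Cn}.$$
Since $2a>2k+1$, this is impossible for large $n$. So all but finitely many of the discs contain at least $k+1$ zeros, and the left side of \eqref{jen} is at least $(k+1)Z(r)-O(\log r)$. This is a contradiction, because $a<k+1$ and $Z(r)/\log r\to\infty$.

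\subsection{Proof of Theorem D(ii)}
Let $m(x)=3\jb x^\kappa$. For each $n\in\mathbb Z$, divide $[n,n+1)$ into $2^{|n|+n_0}$ equal intervals. Call all these intervals $I_j$ and their centers $x_j$, and put
$$\delta_j=\frac1{2\pi}\int_{I_j}m,\qquad y_j=|I_j|\,e^{-1/\delta_j},\qquad\lambda_j=x_j+iy_j .$$
We take $n_0$ so large that all $\delta_j\le1/10$. Let $B$ be the Blaschke product with zeros $\lambda_j$. Since $|B(z)|\le\prod(1+2y_j/|z-\bar\lambda_j|)$ and $\sum y_j/|I_j|<\infty$, the function $B$ is bounded in $\C$ outside the discs $|z-x_j|<2y_j$.

\begin{lem}
$N^1[e^{ix}\bar B]=0$.
\end{lem}

\begin{proof}
Let $F$ be in this kernel, and put $f=e^{iz}F$. In $\C_-$ the function $f$ continues as $B(z)\overline{F_*(\bar z)}$ with $F_*\in H^1$. Let $c_j$ be its residue at $\bar\lambda_j$. Integrate over the circles $|z-x_j|=s$, $2y_j<s<|I_j|/2$, and then against $ds/s$. This gives
$$2\pi|c_j|\Big(\frac1{\delta_j}-\log4\Big)\le\iint_{2y_j<|z-x_j|<|I_j|/2}|f(z)|\,\frac{dA(z)}{|z-x_j|}.$$
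The sum over $j$ of the measures on the right is a Carleson measure in each halfplane. Therefore $\sum|c_j|/\delta_j<\infty$, and so $\sum|c_j|e^{|x_j|/2}<\infty$.

For $\xi>0$, moving the contour to the line $\Im z=-1$ gives
$$\int_\R f(x)e^{-i\xi x}dx=-2\pi i\sum c_je^{-i\xi\bar\lambda_j}.$$
Here the integrals over the segments $[n,n-i]$ tend to zero as $n\to\pm\infty$, again by Carleson's embedding theorem. The integral over $\Im z=-1$ vanishes because $f$ is an $H^1$ function below that line. The right side is real analytic in $\xi$, and the left side vanishes for $\xi<1$. Hence $f=0$.
\end{proof}

It remains to make the argument of the symbol decrease without changing the dimension of the kernel. Put
$$u=\sum_ju_j,\qquad u_j(x)=\frac1\pi\int_{I_j}\log\frac{|x-t|}{|x-\lambda_j|}\,m(t)\,dt .$$
On $I_j$ we have $|u_j|\le C\delta_j\log(|I_j|/y_j)=C$. Off $I_j$ we have $|u_j|\le C\delta_j|I_j|/|x-x_j|$. The intervals in $[n,n+1)$ that do not contain $x$ thus contribute $O(\jb n^{\kappa+1}2^{-|n|})$ in total. So $u$ is bounded, and
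$$Du=\sum_j\delta_j\,\frac{2y_j}{|x-\lambda_j|^2}-m .$$
By Lemma 2.1 the function $\psi=x-\arg B+\tilde u$ is smooth, and
$$\psi'\le1-m\le-2\jb x^\kappa .$$
The outer function $e^{-(u+i\tilde u)/2}$ is invertible in $H^\infty$, and multiplication by it maps $N^1[e^{ix}\bar B]$ onto $N^1[e^{i\psi}]$. So the latter kernel is trivial.

Finally, take $\gamma(x)=-\int_0^x\jb t^\kappa dt$ and $\sigma=\gamma-\psi$. Then $\gamma$ decreases from $+\infty$ to $-\infty$, $\sigma'\ge\jb x^\kappa$, and $U\bar S=e^{i\psi}$.

\end{document}
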